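\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diff}{diff}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}^{\square}}
\newcommand{\emdef}{\textbf}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Equidistribution from sceneries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Hochman--Shmerkin criterion for a measure to be supported on normal numbers, including the case of Pisot bases and the stability under $C^1$ coordinate changes. The main step is an elementary inequality which bounds the square of a Weyl sum by an average of Fourier coefficients of the scenery. No dimension theory is used, nor any structure theory of fractal distributions. The argument also shows that, under the same spectral hypothesis, $\beta^n x$ equidistributes modulo $1$ almost surely for an arbitrary real base $\beta>1$.
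\end{abstract}

\section{Introduction}

\subsection{Background}

For $\beta>1$ let $T_\beta:\R\to[0,1)$ be the map $x\mapsto\beta x\bmod 1$. By a theorem of R\'enyi \cite{Renyi57}, $T_\beta$ preserves exactly one absolutely continuous probability measure, the Parry measure, which for integer $\beta$ is Lebesgue measure on $[0,1]$. A number is \emdef{$\beta$-normal} if its $T_\beta$-orbit equidistributes for this measure, and a measure is \emdef{pointwise $\beta$-normal} if almost every point is $\beta$-normal.\footnote{One may prefer to reduce $x$ modulo $1$ before applying $T_\beta$. This makes no difference below, since the results apply to all integer translates of the measure.}

The study of normal numbers in fractals began with Cassels and W. Schmidt \cite{Cassels59,Schmidt60}, and for a long time it rested on quantitative Fourier estimates, as in \cite{DEL63}. Hochman and Shmerkin \cite{HS15} found a criterion of a different kind, which refers only to the statistics of what is seen on magnifying the measure at a typical point. It has since been applied to self-similar and self-conformal measures without separation conditions \cite{ABS22,BKPW23}. Their proof represents each limit measure of a typical orbit as an integral of pieces of magnified measures. It then identifies the limit through the dimension of its convolutions, using the theory of fractal distributions from \cite{Hochman10}, Marstrand's projection theorem, and a construction of resonant measures on the $\beta$-shift.

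The closest work to ours is Hochman's short proof of Host's theorem \cite{Hochman22}, in which Marstrand's theorem is replaced by an average of the Fourier transform over dilations. That paper treats $\times a$-invariant measures and integer bases. It suggests that the method is likely to recover the general criterion, but does not carry this out. A related argument for self-conformal measures and integer bases appears in \cite{ARW21}. Non-integer bases have been an obstacle for these Fourier methods (see the discussion in \cite{Algom25}). Fishbein \cite{Fishbein23} adapted Hochman's argument to certain $\beta$-maps, but also showed that an invariant measure whose Fourier coefficients tend to zero need not be the Parry measure. In this paper we prove the full criterion by an elementary Fourier argument.

\subsection{Main results}

We use the terminology of \cite{HS15}. Write $e(s)=\exp(2\pi is)$, let $\mathcal{P}([-1,1])$ be the space of probability measures on $[-1,1]$ with the weak-* topology, and let $\M$ be the Borel subset consisting of those whose support contains $0$. If $\mu$ is a Radon measure on $\R$ and $x\in\supp\mu$, the \emdef{scenery} of $\mu$ at $x$ is the family $\mu_{x,t}\in\M$, $t\ge0$, given by
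\[
\mu_{x,t}(E)=\frac{\mu(x+e^{-t}E)}{\mu([x-e^{-t},x+e^{-t}])},\qquad E\subseteq[-1,1].
\]
The \emdef{scaling flow} acts on $\M$ by $S_t\eta=\eta_{0,t}$, so that $S_s\mu_{x,t}=\mu_{x,t+s}$. Given a probability distribution $P$ on $\mathcal{P}([-1,1])$, we say that $\mu$ \emdef{generates $P$ at $x$} if
\[
\frac1T\int_0^T\delta_{\mu_{x,t}}\,dt\to P\qquad\text{weak-* as }T\to\infty,
\]
and that it \emdef{generates} $P$ if this holds at $\mu$-a.e. $x$.

An \emdef{$S$-ergodic} distribution is a probability measure on $\M$ which is invariant and ergodic for $S$. It is \emdef{trivial} if it is concentrated on $\delta_0$. Its \emdef{pure-point spectrum} $\Sigma(P,S)$ consists of the $\alpha\in\R$ for which some measurable $\varphi$, not a.e. zero, satisfies $\varphi(S_t\eta)=e(\alpha t)\varphi(\eta)$ for $P$-a.e. $\eta$ and all $t\geq 0$. Finally, a \emdef{Pisot number} is a real algebraic integer $\beta>1$ whose other conjugates lie in the open unit disc; this includes the integers $\ge2$.

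\begin{thm}[Hochman--Shmerkin {\cite[Theorems 1.1 and 1.2]{HS15}}]\label{thm:main}
Let $\beta$ be a Pisot number, and let $\mu$ be a Radon measure on $\R$ which generates a non-trivial $S$-ergodic distribution $P$. Suppose that
\begin{equation}\label{eq:spectral}
j/\log\beta\notin\Sigma(P,S)\qquad\text{for all }j\in\Z\setminus\{0\}.
\end{equation}
Then $\mu$ is pointwise $\beta$-normal, and so is its image $f\mu$ under any $f\in\diff^1(\R)$.
\end{thm}

We deduce this from a statement which has no arithmetic hypothesis.

\begin{thm}\label{thm:weyl}
Let $\beta>1$ be any real number, and let $\mu$ be a Radon measure on $\R$ which generates a non-trivial $S$-ergodic distribution satisfying \eqref{eq:spectral}. If $f\in C^1(\R)$ and $f'$ does not vanish, then
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^{N}e(\beta^nf(x))=0\qquad\text{for $\mu$-a.e. }x.
\]
\end{thm}

Applying this to the integer multiples of $f$ shows that $\beta^nf(x)$ equidistributes modulo $1$ for $\mu$-a.e. $x$. For integer $\beta$ this is already Theorem \ref{thm:main}, and in general it removes the Pisot assumption from \cite[Corollary 1.3]{HS15}.

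Two of the ideas in the proof are borrowed. Replacing a function of the orbit by its conditional expectation on a small interval is due to Hochman and Shmerkin \cite[Theorem 2.1]{HS15}, and obtaining Fourier decay by averaging over dilations is taken from \cite{Hochman22}. Our main addition is to make the replacement twice, on randomly translated grids. This bounds the square of the Weyl sum by an average of Fourier coefficients of measures \emph{centered at $x$}, with no absolute values inside the average. As a result, all we need to know about $P$-typical measures is that they have no atom at the origin, which is immediate from ergodicity. In the earlier arguments one has to exclude atoms everywhere, and in \cite{HS15} this, together with positivity of the dimension, comes from the quasi-Palm property of $P$. Also, $f$ now enters only through the number $f'(x)$, so the scenery of $f\mu$ never has to be considered.

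For non-integer $\beta$ we do not apply Fourier analysis to $T_\beta$ at all. Instead we pass from Theorem \ref{thm:weyl} to $\beta$-normality by a volume estimate on a torus, in the spirit of Bertrand-Mathis \cite{BM86,BM96}. Besides R\'enyi's theorem, the proofs use only textbook results: Birkhoff's ergodic theorem, the portmanteau and Stone--Weierstrass theorems, the Riemann--Lebesgue lemma and Weyl's criterion.

\subsection{Organization of the paper}

Section \ref{sec:inequality} contains the basic inequality, which holds for arbitrary measures. In Section \ref{sec:spectrum} we draw one consequence from each of the two hypotheses on $P$. Theorem \ref{thm:weyl} is proved in Section \ref{sec:weyl}, and Theorem \ref{thm:main} in Section \ref{sec:pisot}.

\section{Bounding averages by the scenery}\label{sec:inequality}

For a measure $\eta$ and a set $I$ of positive measure write $\eta_I=\eta|_I/\eta(I)$. For $\eta\in\M$ define
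\[
\eta^*=\int_0^1\eta_{[-w,1-w)}\,dw .
\]
In words, we condition $\eta$ on a random unit interval containing the origin. This is a probability measure on $[-1,1]$, and $\eta^*\ll\eta$.

The following theorem resembles van der Corput's inequality, with the shifts taken in space rather than in time.

\begin{thm}\label{thm:inequality}
Let $\mu$ be a probability measure on a compact interval $J$. Let $X_t:J\to\C$, $t\ge0$, be jointly Borel in $(t,x)$, and suppose that $|X_t|\le1$ and that $X_t$ is $Le^t$-Lipschitz, for some constant $L$. Then for $\mu$-a.e. $x$, as $T\to\infty$,
\[
\left|\frac1T\int_0^TX_t(x)\,dt\right|^2\le
\left|\frac1T\int_0^T\!\!\int\overline{X_t(x)}\,X_t(x+e^{-t}z)\,d\mu_{x,t}^*(z)\,dt\right|+o(1).
\]
\end{thm}

\begin{proof}
For $t\ge0$ and $u\in[0,1)$ let $\mathcal{A}_{t,u}$ be the partition of $\R$ into the cells $e^{-t}[j+u,j+u+1)$, $j\in\Z$. Let $Y_{t,u}(x)$ be the $\mu$-average of $X_t$ over the cell containing $x$, or $0$ if this cell is null. For a bounded Borel family of functions $Z=(Z_{t,u})$ on $J$, write
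\[
\av{Z}_T=\frac1T\int_0^T\!\!\int_0^1Z_{t,u}\,du\,dt,
\]
which is again a function on $J$. We claim that
\begin{equation}\label{eq:strong-law}
\av{X-Y}_T\to0\quad\text{and}\quad\av{\overline{Y}(X-Y)}_T\to0\qquad\mu\text{-a.e.}
\end{equation}

Let $Z$ be either $X-Y$ or $\overline{Y}(X-Y)$. Then $|Z_{t,u}|\le2$, and on each cell of $\mathcal{A}_{t,u}$ the function $Z_{t,u}$ is $Le^t$-Lipschitz and has $\mu$-integral zero. Fix $s\le t$ and a cell $I\in\mathcal{A}_{t,u}$. For all $v\in[0,1)$ outside a set of Lebesgue measure $e^{s-t}$, the interval $I$ lies in a single cell of $\mathcal{A}_{s,v}$. For such $v$ the function $Z_{s,v}$ is within $Le^{s-t}$ of a constant on $I\cap J$, so
\[
\left|\int_IZ_{s,v}\overline{Z_{t,u}}\,d\mu\right|\le2Le^{s-t}\mu(I).
\]
For the remaining $v$ the left side is at most $4\mu(I)$. Integrating over $v$ and summing over $I$ gives
\[
\int_0^1\left|\int Z_{s,v}\overline{Z_{t,u}}\,d\mu\right|dv\le(2L+4)e^{s-t},
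\]
and hence, expanding the square,
\[
\int|\av{Z}_T|^2\,d\mu\le\frac{2}{T^2}\int_0^T\!\!\int_0^t(2L+4)e^{s-t}\,ds\,dt\le\frac{4L+8}{T}.
\]
This is summable along $T=m^2$, $m\in\N$, so $\av{Z}_{m^2}\to0$ a.e. Since $Z$ is bounded and $(m+1)^2/m^2\to1$, the claim \eqref{eq:strong-law} follows.

Now use the first limit in \eqref{eq:strong-law}, then Cauchy--Schwarz, and then the second limit. At $\mu$-a.e. $x$ we get
\[
|\av{X}_T|^2=|\av{Y}_T|^2+o(1)\le\av{|Y|^2}_T+o(1)=|\av{\overline{X}Y}_T|+o(1).
\]
It remains to identify the last average. The cell of $\mathcal{A}_{t,u}$ containing $x$ is $x+e^{-t}[-w,1-w)$, where $w=e^tx-u\bmod1$, and $w$ is uniformly distributed on $[0,1)$ when $u$ is. Therefore, for $x\in\supp\mu$,
\[
\int_0^1Y_{t,u}(x)\,du=\int X_t(x+e^{-t}z)\,d\mu^*_{x,t}(z),
\]
which completes the proof.
\end{proof}

\section{Atoms and spectrum}\label{sec:spectrum}

\subsection{Preliminaries on continuity}\label{sub:continuity}

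Suppose that $\eta_n\to\eta$ in $\M$. If $I\subseteq[-1,1]$ is an interval with $0$ in its interior, and its endpoints are not atoms of $\eta$, then $(\eta_n)_I\to\eta_I$. As $\eta$ has only countably many atoms, $S_s\eta_n\to S_s\eta$ for all but countably many $s$, and $(\eta_n)_{[-w,1-w)}\to\eta_{[-w,1-w)}$ for all but countably many $w$. By bounded convergence, the map $\eta\mapsto\eta^*$ is continuous on $\M$, and so is
\begin{equation}\label{eq:GR}
G_R(\eta)=\frac1R\int_0^Re(\alpha s)\,G(S_s\eta)\,ds
\end{equation}
for any $G\in C(\mathcal{P}([-1,1]))$, $\alpha\in\R$ and $R>0$.

We shall also use the following form of the portmanteau theorem. If probability measures $Q_T$ converge weakly to $Q$ on a metric space, and all of them, including $Q$, give full mass to a Borel set $B$, then they converge weakly as measures on $B$. (The open subsets of $B$ are the traces of open sets.) Thus any bounded continuous function on $B$ may serve as a test function.

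\subsection{The atom at the origin}

\begin{lem}\label{lem:atom}
If $P$ is non-trivial and $S$-ergodic, then $\eta(\{0\})=0$ for $P$-a.e. $\eta$.
\end{lem}

\begin{proof}
Let $a(\eta)=\eta(\{0\})$. Since $a(S_t\eta)=a(\eta)/\eta([-e^{-t},e^{-t}])$, the set $A=\{a>0\}$ is $S$-invariant and $a\circ S_t\to1_A$ pointwise. By invariance of $P$ we get $\int a\,dP=P(A)$, so $P$-a.e. $\eta\in A$ equals $\delta_0$. By ergodicity and non-triviality, $P(A)=0$.
\end{proof}

\subsection{Independence of the scenery and the scale}

The spectral hypothesis is used only in the next proposition, whose proof is a standard argument of Wiener--Wintner type. We write $\tau=\log\beta$, and $\{t\}$ for the fractional part of $t$.

\begin{prop}\label{pro:independence}
Suppose that $\mu$ generates at $x$ an $S$-invariant distribution $P$ on $\M$ which satisfies \eqref{eq:spectral}. Then for every bounded continuous $\Phi:\M\times[0,1]\to\C$,
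\[
\lim_{T\to\infty}\frac1T\int_0^T\Phi(\mu_{x,t},\{t/\tau\})\,dt=\int\!\!\int_0^1\Phi(\eta,\theta)\,d\theta\,dP(\eta).
\]
\end{prop}

\begin{proof}
It is enough to show that $(\mu_{x,t},\,t/\tau\bmod1)$ equidistributes for $P\times\mathrm{Leb}$ on the compact space $\mathcal{P}([-1,1])\times\R/\Z$, because we can then restrict to $B=\M\times(0,1)$ as in Section \ref{sub:continuity}. By Stone--Weierstrass we need only test against $G(\eta)e(j\theta)$, with $G$ continuous and $j\in\Z$. For $j=0$ this is the assumption that $\mu$ generates $P$ at $x$. So let $j\ne0$, put $\alpha=j/\tau$, and define $G_R$ by \eqref{eq:GR}. Since $S_s\mu_{x,t}=\mu_{x,t+s}$,
\[
\frac1T\int_0^Te(\alpha t)G(\mu_{x,t})\,dt=\frac1T\int_0^Te(\alpha t)G_R(\mu_{x,t})\,dt+O(R\|G\|_\infty/T).
\]
The function $|G_R|$ is bounded and continuous on $\M$, so for every $R$,
\begin{equation}\label{eq:twisted}
\limsup_{T\to\infty}\left|\frac1T\int_0^Te(\alpha t)G(\mu_{x,t})\,dt\right|\le\int|G_R|\,dP.
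\end{equation}
Apply Birkhoff's theorem to the function $G(\eta)e(\theta)$ and the flow $(\eta,\theta)\mapsto(S_s\eta,\theta+\alpha s)$, which preserves $P\times\mathrm{Leb}$. It shows that $\varphi=\lim_{R\to\infty}G_R$ exists $P$-a.e. Wherever the limit exists, \eqref{eq:GR} gives $\varphi(S_t\eta)=e(-\alpha t)\varphi(\eta)$ for all $t\geq 0$. Hence $\varphi=0$ a.e. by \eqref{eq:spectral}, and the right side of \eqref{eq:twisted} tends to $0$ as $R\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:weyl}}\label{sec:weyl}

Restricting $\mu$ to a bounded open interval does not change $\mu_{x,t}$ for $x$ in that interval and $t$ large. We may therefore assume that $\mu$ is a probability measure on a compact interval $J$. For $k\in\N$ let
\[
X_t(y)=e\big(\beta^{k+\lfloor t/\tau\rfloor}f(y)\big).
\]
Since $\beta^{\lfloor t/\tau\rfloor}=e^t\beta^{-\{t/\tau\}}\le e^t$, Theorem \ref{thm:inequality} applies with $L=2\pi\beta^k\max_J|f'|$. Fix a point $x$ at which its conclusion holds for every $k$, and at which $\mu$ generates $P$. Almost every $x$ has these properties.

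Let $W_N=\frac1N\sum_{n=1}^Ne(\beta^nf(x))$. On the left side of the inequality, taking $T=N\tau$, we have
\[
\frac1T\int_0^TX_t(x)\,dt=\frac1N\sum_{n=0}^{N-1}e(\beta^{k+n}f(x))=W_N+O(k/N).
\]
On the right side, by differentiability of $f$ at $x$,
\begin{align*}
\overline{X_t(x)}\,X_t(x+e^{-t}z)&=e\Big(\beta^{k-\{t/\tau\}}\,e^t\big(f(x+e^{-t}z)-f(x)\big)\Big)\\
&=e\big(\beta^{k-\{t/\tau\}}f'(x)z\big)+o(1)
\end{align*}
as $t\to\infty$, uniformly in $|z|\le1$. Thus the inner integral in Theorem \ref{thm:inequality} equals $\Phi_k(\mu_{x,t},\{t/\tau\})+o(1)$, where
\[
\Phi_k(\eta,\theta)=\int e\big(\beta^{k-\theta}f'(x)z\big)\,d\eta^*(z).
\]
This function is bounded and continuous on $\M\times[0,1]$, because $\eta\mapsto\eta^*$ is continuous. Proposition \ref{pro:independence} and Fubini's theorem now give, for every $k$,
\begin{equation}\label{eq:final}
\limsup_{N\to\infty}|W_N|^2\le\int\!\!\int\left|\int_0^1e\big(\beta^{k-\theta}f'(x)z\big)\,d\theta\right|d\eta^*(z)\,dP(\eta).
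\end{equation}
By the Riemann--Lebesgue lemma,
\[
\int_0^1e(\xi\beta^{-\theta})\,d\theta=\int_{1/\beta}^1e(\xi r)\,\frac{dr}{\tau r}\to0\qquad\text{as }|\xi|\to\infty .
\]
Since $f'(x)\neq0$, the innermost integral in \eqref{eq:final} tends to $0$ as $k\to\infty$ for every $z\ne0$. By Lemma \ref{lem:atom} and $\eta^*\ll\eta$, we have $\eta^*(\{0\})=0$ for $P$-a.e. $\eta$. So the right side of \eqref{eq:final} tends to $0$ by bounded convergence. The left side does not depend on $k$, and hence $W_N\to0$. \qed

\section{Pisot bases and the proof of Theorem \ref{thm:main}}\label{sec:pisot}

The link between Pisot expansions and distribution modulo $1$ was developed by Bertrand-Mathis \cite{BM86,BM96}, and we claim no novelty for the next statement. Its proof combines two classical devices. One is the boundedness of the conjugates of a $\beta$-expansion, as in K. Schmidt \cite{Schmidt80}. The other is Pyatetskii-Shapiro's principle that an upper bound on visiting frequencies suffices for normality; see \cite{AKK20} for its use with Pisot numbers.

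\begin{prop}\label{pro:pisot}
Let $\beta$ be a Pisot number and $x\in\R$. If $\frac1N\sum_{n=1}^Ne(\xi\beta^nx)\to0$ for every non-zero $\xi\in\Z[\beta]$, then $x$ is $\beta$-normal.
\end{prop}

\begin{proof}
Let $\sigma_1=\mathrm{id},\sigma_2,\ldots,\sigma_d$ be the embeddings of $\Q(\beta)$ in $\C$. Put $v=(1,\beta,\ldots,\beta^{d-1})$, and let $v_i=\sigma_i(v)\in\C^d$, applying $\sigma_i$ to each coordinate. The coordinates of $v$ are linearly independent over $\Q$. So the hypothesis and Weyl's criterion show that the sequence $\beta^nx\,v$ equidistributes in $\R^d/\Z^d$.

Write $x_n=T_\beta^nx$ and $z_n=\beta^nx-x_n$. Then $z_0=0$ and $z_{n+1}=\beta z_n+a_n$, where the integers $a_n=\lfloor\beta x_n\rfloor$ are bounded. Hence $z_n\in\Z[\beta]$, and for $i\ge2$ the sequence $\sigma_i(z_n)$ is bounded, since $|\sigma_i(\beta)|<1$. Set $w_n=-\sum_{i\ge2}\sigma_i(z_n)v_i$. Traces of algebraic integers are integers, so
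\[
z_nv-w_n=\big(\Tr(z_n\beta^j)\big)_{j=0}^{d-1}\in\Z^d .
\]
In particular $w_n\in\R^d$, and
\begin{equation}\label{eq:torus}
\beta^nx\,v\equiv x_nv+w_n\pmod{\Z^d}.
\end{equation}
The vectors $w_n$ are bounded and lie in the complex span of $v_2,\ldots,v_d$, which meets $\R^d$ in a proper subspace. They are therefore contained in a closed ball $K$ of some hyperplane of $\R^d$. (For $d=1$ we have $K=\{0\}$.)

Let $I$ be a compact interval. The cylinder $Iv+K$ has volume at most $C|I|$, with $C$ independent of $I$, so its image in $\R^d/\Z^d$ is a compact set of Haar measure at most $C|I|$. By \eqref{eq:torus}, this image contains $\beta^nx\,v$ whenever $x_n\in I$. Equidistribution on the torus now gives
\[
\limsup_{N\to\infty}\frac1N\#\{1\le n\le N:x_n\in I\}\le C|I|.
\]
It follows that every weak-* accumulation point $\nu$ of $\frac1N\sum_{n=1}^N\delta_{x_n}$ is absolutely continuous. In particular $\nu$ gives no mass to the finitely many discontinuities of $T_\beta$ in $[0,1]$, so it is $T_\beta$-invariant. By R\'enyi's theorem, $\nu$ is the Parry measure.
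\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in\diff^1(\R)$, possibly the identity. Apply Theorem \ref{thm:weyl} to the countably many functions $\xi f$, $\xi\in\Z[\beta]\setminus\{0\}$. For $\mu$-a.e. $x$, the number $f(x)$ then satisfies the hypothesis of Proposition \ref{pro:pisot}, and so is $\beta$-normal.
\end{proof}

We close with a remark on the hypotheses. The distribution $P$ entered the argument only after the point $x$ had been fixed, and ergodicity was used only in the last sentence of the proof of Lemma \ref{lem:atom}. Both theorems therefore remain true if, at $\mu$-a.e. $x$, the measure $\mu$ generates an $S$-invariant distribution $P_x$ on $\M$, possibly non-ergodic and depending on $x$, which satisfies \eqref{eq:spectral} and $P_x(\{\delta_0\})=0$.

\end{document}
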